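\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\es}{\varnothing}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\clt}{\operatorname{cl}_t}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{Continuity in \v Cech-complete right topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a \v Cech-complete right topological group in which a dense set of left shifts are homeomorphisms. We prove that $G$ has a compact normal subgroup $N$ such that $G/N$ is a topological group. We also prove, in ZFC, that either $G$ is a topological group or $G$ contains the Cantor cube of weight $\cc=2^\omega$; the cardinal $\cc$ is optimal. If $G$ is compact, then it is a Dugundji space. If $G$ is locally compact, then it has a Haar measure.
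\end{abstract}

\section{Introduction}

A group whose shifts are all continuous is a topological group if it is locally compact (Ellis \cite{E57}) or, more generally, \v Cech-complete (Bouziad \cite{B}). This fails even for compact groups when all right shifts, but only a dense set of left shifts, are continuous.

\begin{problem}
How far can such a group be from a topological group, and how small can it be without being one?
\end{problem}

A group with a topology is \emph{right topological} if its right shifts are continuous. We call it \emph{admissible} if, in addition, $x\mapsto gx$ is a homeomorphism for a dense set of elements $g$. Compact Hausdorff admissible groups are known as CHART groups. A CHART group $G$ is known to be a topological group in each of the following cases.
\begin{itemize}
\item[$(C_1)$] $G$ is metrizable \cite{N}, first countable \cite{MN}, Fr\'echet or tame \cite{GM}.
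\item[$(C_2)$] Multiplication is feebly continuous \cite{M}.
\item[$(C_3)$] $\pi\chi(G)\le\omega$ \cite[Corollary 2]{R}.
\item[$(C_4)$] $w(G)\le\kappa$ and MA$(\kappa)$ holds \cite[Corollary 3]{R}, \cite[Theorem 5]{R2}.
\item[$(C_5)$] $G$ is sequentially compact and MA$(\kappa)$ holds for all $\kappa<\mathfrak s$ \cite{R2}.
\end{itemize}
Reznichenko \cite[Theorem 15]{R} extended $(C_2)$ and $(C_3)$ to a wide class of noncompact groups, and in \cite{R2} he proved that $w(G)=\pi\chi(G)$ for CHART groups.

We treat \v Cech-complete admissible groups $G$, with no assumption on the multiplication, no countability assumption and no additional axiom. The results are stated in Section \ref{s:main}.
\begin{itemize}
\item $G$ is a topological group modulo a compact normal subgroup (Theorem \ref{t:str}).
\item If $G$ is not a topological group, then it contains $\{0,1\}^{\cc}$ (Theorem \ref{t:cube}). Thus the single condition $\pi\chi(G)<\cc$ replaces $(C_3)$ and $(C_4)$, and this bound is sharp.
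\item CHART groups are Dugundji spaces (Theorem \ref{t:cube}). For compact topological groups see Uspenskii \cite{U}.
\item If $G$ is locally compact, then it has a Haar measure (Theorem \ref{t:haar}). The compact case goes back to Milnes and Pym \cite{MP}. Loliencar \cite{L} gave sufficient conditions in the locally compact case and asked whether admissibility suffices.
\end{itemize}
Theorem \ref{t:quasi} allows quasi-continuous left shifts, as in \cite{R}. It removes Martin's axiom from $(C_5)$ and settles the quasi-continuous case of \cite[Problem 3]{R} for compact groups. The class of spaces in \cite{R} is wider than ours, but Section \ref{s:ex} shows that our dichotomy fails there.

Several tools are borrowed. The $\sigma$-topology and the series of subgroups are Namioka's \cite{N} form of Furstenberg's structure theory of distal flows. The reduction to countable subgroups follows Ellis \cite{E78} and Moors and Namioka \cite{MN}. Lemma \ref{l:open} adapts the open mapping argument of Byczkowski and Pol \cite{BP}. Proposition \ref{p:ind} builds an independent sequence in the sense of Rosenthal \cite{Ro}; for CHART groups it is essentially the tame case of $(C_1)$.

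\section{Definitions and notation}

Throughout, $G$ is a regular Hausdorff right topological group, and $\cN$ is the family of open neighborhoods of its identity $e$. For $M\subset G$, the set $AM$ is open whenever $A$ is open, and $\cl M\subset V^{-1}M$ for $V\in\cN$.

A map $f$ is \emph{quasi-continuous} if, whenever $A$ and $O$ are open and $f(A)\cap O\ne\es$, there is a nonempty open $A'\subset A$ with $f(A')\subset O$. Let $\lambda_g(x)=gx$. We write $\Lambda^*$ (respectively, $\Lambda_q^*$) for the set of $g$ such that $\lambda_g$ and $\lambda_g^{-1}$ are continuous (respectively, quasi-continuous). So $G$ is admissible when the subgroup $\Lambda^*$ is dense.

A left shift commutes with right shifts, so it is continuous once it is continuous at one point. Admissibility is usually defined by requiring only $\lambda_g$ to be continuous. The two definitions agree if $G$ is a Baire space covered by countably many compact sets $C_n$: if $\lambda_g$ is continuous, then some $gC_n$ has nonempty interior, and $\lambda_g^{-1}$ is continuous there.

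If $G$ is \v Cech-complete, we fix a complete sequence $(\mathcal U_n)$ of open covers and call a set \emph{$n$-small} if it lies in a member of $\mathcal U_n$. Completeness means that a centered family of closed sets with an $n$-small member for every $n$ has nonempty intersection \cite[3.9.2]{En}. A sequence $(B_n)$ of nonempty open sets is \emph{strict} if each $\cl{B_{n+1}}$ is an $n$-small subset of $B_n$. Its \emph{kernel} $P=\bigcap B_n$ is nonempty and compact, and every neighborhood of $P$ contains some $B_n$. Hence $P\cup\{b_n:n\in\omega\}$ is compact whenever $b_n\in B_n$.

Following \cite{R}, $G$ is \emph{$g\Delta$-Baire} if for each $U\in\cN$ there is $W\in\cN$ such that $WW^{-1}\subset\cl{UV}$ for all $V\in\cN$. The next lemma is contained in the results of \cite{R}; we give a direct proof.

\begin{lemma}\label{l:delta}
Let $G$ be \v Cech-complete or countably compact. For each $U\in\cN$ there is $W\in\cN$ with $WW^{-1}\subset\cl{U^{-1}}$. In particular, $G$ is $g\Delta$-Baire.
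\end{lemma}
\begin{proof}
Right shifts of $W$ do not change $WW^{-1}$, so otherwise the inclusion fails for every nonempty open $W$. We can then choose nonempty open $W_n$ and $y_n\in W_n$ with $\cl{W_{n+1}}\subset W_n\setminus\cl{U^{-1}}y_n$, making $(W_n)$ strict in the \v Cech-complete case. The sequence $(y_n)$ has a cluster point $y\in\bigcap W_n$. But $Uy$ contains no $y_n$, a contradiction.

Finally, inverting $WW^{-1}\subset\cl{U^{-1}}\subset V^{-1}U^{-1}$ gives $WW^{-1}\subset UV$.
\end{proof}

\section{Groups with quasi-continuous left shifts}

We use the following case of \cite[Theorem 15(2)]{R}.
\begin{itemize}
\item[(R)] Let $G$ be $g\Delta$-Baire with $\Lambda_q^*$ dense. If every $U\in\cN$ contains a product of two nonempty open sets, then $G$ is a topological group.
\end{itemize}
In the Banach--Mazur game, $\alpha$ denotes the player who moves second and aims at a nonempty intersection. He has a winning strategy if $G$ is \v Cech-complete or countably compact.

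\begin{proposition}\label{p:ind}
Let $G$ be $g\Delta$-Baire with $\Lambda^*_q$ dense, and let $\alpha$ have a winning strategy in the Banach--Mazur game on $G$. Suppose that $G$ is not a topological group. Then for any $V_0,V_1,\ldots\in\cN$ there are $h_n\in V_n$ such that, for every $I\subset\omega$, the sets $\{h_n:n\in I\}$ and $\{h_n:n\notin I\}$ have disjoint closures.
\end{proposition}
\begin{proof}
By (R) and regularity, there is $U\in\cN$ such that $O_1=G\setminus\cl U$ meets every product of two nonempty open sets. Take $O_0\in\cN$ with $\cl{O_0}\subset U$. Then $\cl{O_0}\cap\cl{O_1}=\es$.

We construct nonempty open sets $B_s\subset O_0$ for $s\in2^{<\omega}$. Let $B_\es$ be the answer of $\alpha$ to $O_0$. Given $B_s$ for $s\in2^n$, pick $y_{s0}\in B_s$. The set
\[
A=V_n\cap\bigcap_{s\in 2^n}O_0y_{s0}^{-1}
\]
is open and contains $e$. For each $s\in 2^n$ in turn, use $AB_s\cap O_1\neq\es$ to pick $y_{s1}\in B_s$ with $A\cap O_1y_{s1}^{-1}\ne\es$, and replace $A$ by this intersection. Then take $h_n\in A\cap\Lambda_q^*$. Since $h_ny_{si}\in O_i$, there are nonempty open $B'_{si}\subset B_s$ with $h_nB'_{si}\subset O_i$. Let $B_{si}$ be the answer of $\alpha$ to $B'_{si}$ in the play along $s$.

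For $r\in2^\omega$ there is $y\in\bigcap_nB_{r|n}$. We have $h_n\in O_{r(n)}y^{-1}$ for all $n$, and $O_0y^{-1}$, $O_1y^{-1}$ have disjoint closures.
\end{proof}

\begin{proposition}\label{p:all}
If $G$ is \v Cech-complete and all left shifts are quasi-continuous, then they are continuous.
\end{proposition}
\begin{proof}
Fix $g\in G$. Quasi-continuity gives strict sequences $(B_n)$ and $(C_n)$ with $gB_n\subset C_n$. Let $y\in\bigcap B_n$, and suppose that $\lambda_g$ is discontinuous at $y$. Then for some open $O\ni gy$ the closed sets $\cl{gVy}\setminus O$, $V\in\cN$, are nonempty. By completeness they have a common point $ay$, where $a\ne g$. Thus $a\in\cl{gV}$ for all $V\in\cN$, and so $aB\subset\cl{gB}$ for every open $B$.

Let $c=ag^{-1}$ and choose $U\in\cN$ with $c\notin\cl U$. Quasi-continuity of $\lambda_c$ and $\lambda_g$ gives nonempty open $A\subset U$ and $B$ with $cA\cap\cl U=\es$ and $gB\subset A$. Then $aB\subset cA$ and $aB\subset\cl{gB}\subset\cl U$, a contradiction.
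\end{proof}

\section{The $\sigma$-topology}\label{s:sigma}

In Sections \ref{s:sigma}--\ref{s:comp}, $G$ is \v Cech-complete and admissible. Topological terms without qualification refer to its original topology. The two lemmas of this section are standard for CHART groups \cite{N,MN}.

\begin{lemma}\label{l:sigma}
Let $A$ and $B$ range over the open subsets of $G$.
\begin{itemize}
\item[\rm(1)] $x^{-1}y\in A^{-1}B$ if and only if $hx\in A$ and $hy\in B$ for some $h\in\Lambda^*$.
\item[\rm(2)] The sets $A^{-1}B$ form a base of a coarser $T_1$ topology $\sigma$, in which inversion and all shifts are continuous. The map $(x,y)\mapsto x^{-1}y$ is continuous from $G\times G$ to $(G,\sigma)$.
\item[\rm(3)] $A[M]\subset\cl{AM}$ for all $M\subset G$, where $[M]$ denotes the $\sigma$-closure of $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Both conditions say that the open set $Ax^{-1}\cap By^{-1}$ is nonempty.

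(2) Let $z\in A^{-1}B$. Take $h\in\Lambda^*\cap A\cap Bz^{-1}$ and put $V=h^{-1}(A\cap Bz^{-1})\in\cN$. Then $z\in V^{-1}Vz\subset A^{-1}B$. So we have a base of a topology, and the sets $V^{-1}Vz$, $V\in\cN$, form a base at $z$. Inversion and shifts permute the sets $A^{-1}B$. If $g\ne e$ and $V\cap Vg=\es$, then $g\notin V^{-1}V$, so $\sigma$ is $T_1$. The continuity of $x^{-1}y$ follows from (1), and taking $x=e$ shows that $\sigma$ is coarser.

(3) Let $a\in A$, $z\in[M]$, and let $O\ni az$ be open. Then $z\in A^{-1}O$, so $A^{-1}O$ meets $M$, that is, $O$ meets $AM$.
\end{proof}

Let $\cS$ be the family of symmetric $\sigma$-open neighborhoods of $e$. For a $\sigma$-closed subgroup $L$ put
\[
L'=\bigcap_{S\in\cS}[S\cap L],\qquad\text{and let}\quad N=G'.
\]

\begin{lemma}\label{l:der}
$L'$ is a $\sigma$-closed normal subgroup of $L$, and it is normal in $G$ if $L$ is. If $O$ is open in $(L,\sigma)$, then $[O]$ and its interior in $(L,\sigma)$ are unions of cosets of $L'$. The quotient $(L,\sigma)/L'$ is Hausdorff.
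\end{lemma}
\begin{proof}
For $s\in O$ we have $L'\subset[s^{-1}O]$. Hence $OL'\subset[O]$, and so $[O]L'\subset[O]$. Taking $O=S\cap L$ gives $L'L'\subset L'$. The set $L'$ is symmetric and invariant under every conjugation that preserves $L$. Right shifts by elements of $L'$ preserve $[O]$, and therefore its interior. If $x\in L\setminus[S\cap L]$, then the interior and the complement of $[S\cap L]$ in $(L,\sigma)$ separate $L'$ from $xL'$.
\end{proof}

\section{Compactness of the subgroup $N$}

\subsection{Reduction to a countable subgroup}

\begin{proposition}\label{p:key}
Let $L$ be a $\sigma$-closed subgroup, and let $B,C$ be open sets with $B^{-1}C\cap L\ne\es$. There are $w\in L$, compact sets $P\subset B$ and $Q\subset C$, a finite $F\subset\Lambda^*$, and $V\in\cN$, $S\in\cS$ such that
\[
wL'\subset P^{-1}Q\qquad\text{and}\qquad Vw(S\cap L)\subset\cl{FC}.
\]
\end{proposition}
\begin{proof}
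\emph{Step 1.} Closing off in $\omega$ steps, we choose a countable subgroup $H\subset\Lambda^*$ and a countable family $\cO\ni G,B,C$ of open sets with the following properties, where $\cV=\cO\cap\cN$.
\begin{itemize}
\item[(a)] $\cO$ is closed under finite unions and intersections, under $O\mapsto G\setminus\cl O$, and under $O\mapsto hO$ for $h\in H$.
\item[(b)] Each member of $\cV$ is the first term of a strict sequence in $\cV$.
\item[(c)] Let $n\in\omega$, $A_1,A_2,O_1,O_2\in\cO$ and $A_1^{-1}A_2\cap O_1^{-1}O_2\cap L\ne\es$. Then there are $h,b\in H$ and $D_1,D_2\in\cO$ such that $\cl{D_i}$ is an $n$-small subset of $A_i$, $hD_i\subset O_i$, $b\in D_1$ and $bL\cap D_2\ne\es$.
\end{itemize}
To find witnesses for (c), take $z$ in the intersection. Lemma \ref{l:sigma}(1) gives $b,h\in\Lambda^*$ with $b\in A_1$, $bz\in A_2$, $hb\in O_1$ and $hbz\in O_2$. Let $D_1,D_2$ be small enough neighborhoods of $b$ and $bz$.

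\emph{Step 2.} Let $E=\cl H$. Then $HE\subset E$, and continuity of right shifts gives $EE\subset E$. Write $u\sim v$ if $u$ and $v$ do not have disjoint neighborhoods in $\cO$. By (a), this means that $u\in O\in\cO$ implies $v\in\cl O$. We claim that
\begin{equation}\label{e:sim}
u\sim v,\ g\in E\quad\Longrightarrow\quad gu\sim gv.
\end{equation}
Let $gu\in O\in\cO$. Then $g\in\cl{H\cap Ou^{-1}}$. For $h\in H\cap Ou^{-1}$ we have $u\in h^{-1}O\in\cO$, so $hv\in\cl O$. Hence $gv\in\cl O$, which proves \eqref{e:sim}.

By (b), the set
\[
K=E\cap\bigcap\cV=E\cap\bigcap_{V\in\cV}\cl V=\{k\in E:k\sim e\}
\]
is compact. If $k,l\in K$, then $kl\sim k$ by \eqref{e:sim}, so $kl\in K$. For $k\in K$, the compact right topological semigroup $Kk$ contains an idempotent by the Ellis--Numakura lemma. This idempotent must be $e$. Thus $K$ is a group.

\emph{Step 3.} Enumerate $\cV\times\cO$ as $(V_n,O_n)_{n\in\omega}$. Put $B_0=B$ and $C_0=C$. Given $B_n,C_n\in\cO$ with $B_n^{-1}C_n\cap L\neq\es$, apply (c) to $(B_n,C_n,V_n,O_n)$ if
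\begin{equation}\label{e:case}
B_n^{-1}C_n\cap V_n^{-1}O_n\cap L\ne\es,
\end{equation}
and to $(B_n,C_n,G,G)$ otherwise. Call the witnesses $h_n,b_n,B_{n+1},C_{n+1}$, and pick $c_n\in b_nL\cap C_{n+1}$. Let $P,Q$ be the kernels of the strict sequences $(B_n)$, $(C_n)$, and let $(x,y)\in P\times Q$ be a cluster point of $(b_n,c_n)$. Then $x\in E$, and $w=x^{-1}y\in L$ because $L$ is $\sigma$-closed. The point $w$ has the following property.
\begin{itemize}
\item[$(*)$] Let $\mathcal B\subset\cO$ be nonempty and closed under finite intersections. If $w\in[V^{-1}O\cap L]$ for all $V\in\cV$ and $O\in\mathcal B$, then there is $k\in K$ with $kw\in\cl O$ for all $O\in\mathcal B$.
\end{itemize}
Indeed, let $(V,O)=(V_n,O_n)\in\cV\times\mathcal B$. Since $w\in B_n^{-1}C_n$, condition \eqref{e:case} holds. So $h_nx\in E\cap V$ and $h_nxw=h_ny\in O$. The closed sets $E\cap\cl V\cap\cl Ow^{-1}$ therefore form a centered family. By (b) and completeness they have a common point $k$.

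\emph{Step 4.} Let $z\in L'$ and $\mathcal B=\{O\in\cO:wz\in O\}$. For $V\in\cV$ and $O\in\mathcal B$ we have $wz\in V^{-1}O\cap L$, so $w\in[V^{-1}O\cap L]$ by Lemma \ref{l:der}. By $(*)$, $wz\sim kw$ for some $k\in K$. Put $p=xk^{-1}\in E$. Then \eqref{e:sim} gives
\[
p\sim x\qquad\text{and}\qquad pwz\sim pkw=y.
\]
Hence $p\in\bigcap\cl{B_n}=P$ and $pwz\in\bigcap\cl{C_n}=Q$. So $wz\in P^{-1}Q$.

\emph{Step 5.} For $k\in K$ we have $xk^{-1}\in E$ and $(xk^{-1})kw=y\in C$, so $hkw\in C$ for some $h\in H$. By compactness, $Kw\subset FC$ for a finite $F\subset H$. The closure of $O=G\setminus\cl{FC}\in\cO$ misses $Kw$. By $(*)$ for $\mathcal B=\{O\}$, there are $V\in\cV$ and $S\in\cS$ with $w(S\cap L)\cap V^{-1}O=\es$. This is the second inclusion.
\end{proof}

\begin{cor}\label{c:key}
\hfill
\begin{itemize}
\item[\rm(1)] If $L\ne\{e\}$ is a $\sigma$-closed subgroup, then $L'\ne L$.
\item[\rm(2)] The space $(N,\sigma)$ is compact.
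\item[\rm(3)] For every nonempty open $C$ there are a nonempty open $A$, a set $S\in\cS$ and a finite $F\subset\Lambda^*$ with $A[S]\subset\cl{FC}$.
\item[\rm(4)] For every $S\in\cS$ there is $S_1\in\cS$ with $[S_1]^2\subset[S]$.
\end{itemize}
\end{cor}
\begin{proof}
(1) Choose $B^{-1}C$ meeting $L$ and missing $e$. Then $wL'\subset L\setminus\{e\}$.

(2) By Lemma \ref{l:sigma}(2), $P^{-1}Q$ is compact in $\sigma$, and $wN$ is a $\sigma$-closed subset of it.

(3) Take $L=G$ and $A=Vw$, and use Lemma \ref{l:sigma}(3).

(4) Lemma \ref{l:delta} gives $W\in\cN$ with $WW^{-1}\subset[S]$. As shifts and inversion are $\sigma$-continuous, $[W][W]^{-1}\subset[S]$. By (3), a finite union of left shifts of $[W]$ has nonempty $\sigma$-interior, and hence so has $[W]$. Thus $[S_1]g\subset[W]$ for some $S_1\in\cS$ and $g\in G$, and $[S_1]^2\subset[W][W]^{-1}$.
\end{proof}

Let $L$ be a $\sigma$-closed subgroup that is compact in $\sigma$. Put $L_0=L$, $L_{\alpha+1}=L_\alpha'$, and take intersections at limit ordinals. By Corollary \ref{c:key}(1), $L_\delta=\{e\}$ for some $\delta$. The group
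\[
\Gamma_\alpha=(L_\alpha,\sigma)/L_{\alpha+1}
\]
is compact and Hausdorff and has continuous shifts, so it is a topological group \cite{E57}. For $L=N$ we obtain normal subgroups $N_\alpha$ of $G$. In this case conjugations of $G$ induce topological automorphisms of $\Gamma_\alpha$.

\subsection{An open mapping lemma}

\begin{lemma}\label{l:open}
Let $\cT$ be a filter base of symmetric $\sigma$-closed sets containing $e$. Suppose that every $[S]$, $S\in\cS$, contains a member of $\cT$, and that for all $T\in\cT$ and $g\in G$ there is $T_1\in\cT$ with $T_1^2\cup gT_1g^{-1}\subset T$. Put $L=\bigcap\cT$. Then for every $U\in\cN$ there are $V\in\cN$ and $T\in\cT$ with $VT\subset\cl{UL}$.
\end{lemma}
\begin{proof}
Clearly $L$ is a normal subgroup. The sets $AT$, where $A\ni x$ is open and $T\in\cT$, form a neighborhood base at $x$ of a coarser topology $t$, because $AT_1$ is open and $(AT_1)T_1\subset AT$. All right shifts, and the left shifts by elements of $\Lambda^*$, are $t$-homeomorphisms. Every $t$-open or $t$-closed set is a union of cosets of $L$.

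If $x^{-1}y\notin T\in\cT$, then $x$ and $y$ have open neighborhoods $A$ and $B$ with $A^{-1}B\cap T=\es$, and so $AT_1\cap BT_1=\es$. Consequently, compact sets $P,Q$ with $PL\cap Q=\es$ have disjoint $t$-open neighborhoods.

For a nonempty open $A$ put $A^*=\Int_t\clt A$. By Corollary \ref{c:key}(3), $F\clt A$ has nonempty $t$-interior for some finite $F\subset\Lambda^*$. Hence $A^*\ne\es$, and so $A\cap A^*\ne\es$. We claim that
\begin{equation}\label{e:star}
A^*\subset\cl{AL}.
\end{equation}
Otherwise put $B_0=A$ and $C_0=A^*\setminus\cl{AL}$. We construct strict sequences with $C_n\subset\clt B_n$. Choose a nonempty open $D$ whose closure is an $n$-small subset of $C_n$. Since $D^*\subset\clt B_n$, the set $D^*$ meets $B_n$. Choose a nonempty open $B_{n+1}$ whose closure is an $n$-small subset of $B_n\cap D^*$. Since $B_{n+1}^*\subset\clt D$, the set $C_{n+1}=D\cap B_{n+1}^*$ is nonempty. The kernels $P,Q$ of $(B_n)$, $(C_n)$ satisfy $PL\cap Q=\es$. So for large $n$ the sets $B_n$ and $C_n$ lie in disjoint $t$-open sets, contrary to $C_n\subset\clt B_n$. This proves \eqref{e:star}.

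Now take a new strict sequence with $B_{n+1}\subset B_n^*$. Let $P$ be its kernel, $x\in P$ and $A=Ux$. There are disjoint $t$-open sets $O\ni x$ and $O'\supset P\setminus AL$. For some $n$ we have $B_n\subset AL\cup O'$, whence
\[
x\in O\cap B_n^*\subset\clt(AL)=\clt A.
\]
So $x\in A^*$. By \eqref{e:star}, $\cl{AL}=\cl{UL}\,x$ is a $t$-neighborhood of $x$. Hence $\cl{UL}$ is a $t$-neighborhood of $e$.
\end{proof}

Lemma \ref{l:open} applies in three cases:
\begin{itemize}
\item[(i)] $\cT=\{[S]:S\in\cS\}$ and $L=N$, by Corollary \ref{c:key}(4);
\item[(ii)] $\cT$ consists of the preimages in $N_\alpha$ of the closed symmetric neighborhoods of the identity of $\Gamma_\alpha$, and $L=N_{\alpha+1}$;
\item[(iii)] $\cT=\{N_\alpha:\alpha<\beta\}$ for a limit ordinal $\beta$, and $L=N_\beta$.
\end{itemize}

\subsection{Open covers of $N$}

\begin{proposition}\label{p:cover}
Every family of open sets covering $N$ has a finite subfamily covering $[S]$ for some $S\in\cS$.
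\end{proposition}
\begin{proof}
Let $\pp$ be a maximal filter of open sets containing all $VS$ with $V\in\cN$ and $S\in\cS$. We first show that $\pp$ converges to a point of $N$. By maximality, an open set belongs to $\pp$ if its closure contains a member of $\pp$. Also, if a finite union of open sets belongs to $\pp$, then so does one of them. Put
\[
X_\alpha=\{x\in N: UxN_\alpha\in\pp\text{ for all }U\in\cN\}.
\]
These sets decrease. If $x^{-1}y\notin N_\alpha$, then $UxN_\alpha\cap UyN_\alpha=\es$ for some $U$, by Lemma \ref{l:sigma}(2). So $X_\alpha$ is empty or is one coset of $N_\alpha$. By case (i), $e\in X_0$.

Suppose that some $X_\beta$ is empty, and take the least such $\beta$. For each $x\in N$ there is $U_x\in\cN$ with $U_xN_\beta x\notin\pp$. Case (ii) or (iii) gives $V_x\in\cN$ and $T_x\in\cT$ with $V_xT_xx\notin\pp$.

If $\beta$ is a limit, compactness of $(N,\sigma)$ gives $x\in\bigcap_{\alpha<\beta}X_\alpha$. As $T_x=N_\alpha$ for some $\alpha<\beta$, we get $V_xT_xx\in\pp$, a contradiction.

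If $\beta=\alpha+1$, then for $x\in X_\alpha$ the set $T_xx$ is a neighborhood of $x$ in the compact space $(X_\alpha,\sigma)$. Choose a finite cover by sets $T_{x_i}x_i$ and put $V=\bigcap_i V_{x_i}$. Then $VX_\alpha\in\pp$ and $VX_\alpha\subset\bigcup_iV_{x_i}T_{x_i}x_i$, again a contradiction.

Thus $X_\delta\ne\es$, where $N_\delta=\{e\}$, and $\pp$ converges to a point of $N$.

Now, for each $x\in N$, choose an open $O_x\ni x$ whose closure lies in a member of the given cover. Some $VS$ lies in a finite union of the sets $\cl{O_x}$. Otherwise the open sets $VS\setminus(\cl{O_{x_1}}\cup\dots\cup\cl{O_{x_n}})$ would extend to a maximal open filter with no limit in $N$. It remains to note that $[S]\subset\cl{VS}$ by Lemma \ref{l:sigma}(3).
\end{proof}

\section{Compact subgroups}\label{s:comp}

In this section $L$ is a compact $\sigma$-closed subgroup, with $L_\alpha$ and $\Gamma_\alpha$ as above.

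\begin{lemma}\label{l:act}
Let $C=CL$ be compact. The spaces $C/L_\alpha$ of left cosets are compact Hausdorff and form a continuous inverse system. Right multiplication is a free continuous action of $\Gamma_\alpha$ on $C/L_{\alpha+1}$ with orbit space $C/L_\alpha$.
\end{lemma}
\begin{proof}
The relation $R=\{(x,y)\in C^2:x^{-1}y\in L_\alpha\}$ is closed, so $C/L_\alpha$ is compact Hausdorff. At a limit ordinal, the natural map to the inverse limit is continuous and injective, and it is onto by compactness. The graph of the action is the image of $R$ under the continuous map
\[
(x,y)\mapsto(xL_{\alpha+1},\,x^{-1}yL_{\alpha+1},\,yL_{\alpha+1}).
\]
So the graph is compact and the action is continuous. The rest is clear.
\end{proof}

By Haydon's theorem \cite{H}, a compact space $X$ is \emph{Dugundji} if and only if every continuous map to $X$ from a closed subset of a zero-dimensional compact space $Z$ extends to $Z$. Nonempty metrizable compact spaces are Dugundji, and Dugundji spaces are dyadic.

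\begin{proposition}\label{p:dug}
$L$ is a Dugundji space. If $w(L)>\omega$, then $L$ contains a copy of $\{0,1\}^{w(L)}$.
\end{proposition}
\begin{proof}
By the Peter--Weyl theorem, each $\Gamma_\alpha$ has a continuous well-ordered decreasing series of closed normal subgroups, ending with the trivial group, whose factors are nontrivial compact Lie groups. Refine the system $(L/L_\alpha)$ by the orbit spaces of these subgroups. The orbit map of a free action of a compact Lie group on a Tychonoff space is a locally trivial bundle \cite{G}. We obtain a continuous inverse system $(Y_\xi)_{\xi\le\theta}$ of compact spaces with the following properties: $Y_0$ is a point, $Y_\theta=L$, and $Y_{\xi+1}\to Y_\xi$ is a locally trivial bundle whose fiber $\Phi_\xi$ is compact, metrizable and has at least two points. In particular, $w(L)\le|\theta|+\omega$.

Let $Z$ be compact and zero-dimensional, and let $f:Z\to Y_\xi$ be continuous. Partition $Z$ into finitely many clopen sets, each mapped into a trivializing open set. This identifies the lifts of $f$ to $Y_{\xi+1}$, over any subset of $Z$, with the continuous maps from that subset to $\Phi_\xi$.

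Since $\Phi_\xi$ is Dugundji, a lift over a closed subset extends to a lift over $Z$. By transfinite induction, $L$ is Dugundji.

Moreover, $f$ has two lifts that differ at every point. So an embedding $\{0,1\}^\xi\to Y_\xi$ is covered by an embedding $\{0,1\}^{\xi+1}\to Y_{\xi+1}$. Passing to limits at limit ordinals, we embed $\{0,1\}^\theta$ in $L$.
\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{t:str}
Every \v Cech-complete admissible group $G$ has a compact normal subgroup $N$ such that $G/N$ is a \v Cech-complete topological group and the quotient map $q:G\to G/N$ is open and perfect. In particular, $G$ is paracompact.
\end{theorem}
\begin{proof}
Let $N=G'$. The map $q$ is open because $AN$ is open for open $A$. By Proposition \ref{p:cover}, $N$ is compact and every neighborhood of $N$ contains a set $\Int_\sigma[S]$. By Lemma \ref{l:der}, this set contains $N$ and is a union of cosets of $N$. Applying right shifts, we see that $q$ is closed and that every open union of cosets of $N$ is $\sigma$-open.

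Hence $G/N=(G,\sigma)/N$. This group is Hausdorff, and its shifts and inversion are continuous. By Corollary \ref{c:key}(4), its multiplication is continuous at the identity. So it is a topological group. It is \v Cech-complete as a Tychonoff perfect image of $G$ \cite[3.9.10]{En}. \v Cech-complete topological groups are paracompact \cite[Section 4.3]{AT}, and so are their perfect preimages.
\end{proof}

\begin{theorem}\label{t:quasi}
Let $G$ be a regular right topological group with $\Lambda^*_q$ dense. Each of the following conditions implies that $G$ is a topological group.
\begin{itemize}
\item[\rm(1)] $G$ is \v Cech-complete and contains no copy of $\beta\omega$.
\item[\rm(2)] $G$ is sequentially compact.
\item[\rm(3)] $G$ is \v Cech-complete and all left shifts are quasi-continuous.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $G$ is not a topological group. By Lemma \ref{l:delta}, Proposition \ref{p:ind} applies. In case (1), take $(V_n)$ strict. The closure of $\{h_n:n\in\omega\}$ is then a compactification of a countably infinite discrete space in which disjoint subsets of that space have disjoint closures. So it is a copy of $\beta\omega$. In case (2), the sequence $(h_n)$ has no convergent subsequence. Both cases give a contradiction.

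Case (3) follows from Proposition \ref{p:all} and Bouziad's theorem \cite{B}.
\end{proof}

\begin{theorem}\label{t:cube}
Let $G$ be a \v Cech-complete admissible group.
\begin{itemize}
\item[\rm(1)] $G$ has a compact $G_\delta$ subgroup that is a Dugundji space. If $G$ is compact, then $G$ itself is Dugundji.
\item[\rm(2)] If $\chi(G)>\omega$, then $G$ contains a copy of $\{0,1\}^{\chi(G)}$. In all cases $t(G)=\pi\chi(G)=\chi(G)$.
\item[\rm(3)] Either $G$ is a topological group, or $G$ contains a copy of $\{0,1\}^{\cc}$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) In $G/N$ take a strict sequence of symmetric neighborhoods of the identity with $W_{n+1}^2\subset W_n$. Its kernel is a compact $G_\delta$ subgroup. Since $q$ is perfect and $\sigma$-continuous, the preimage $L$ of this kernel is a compact $\sigma$-closed $G_\delta$ subgroup of $G$. Apply Proposition \ref{p:dug} to $L$, or to $G$ if $G$ is compact.

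(2) Character equals pseudocharacter in \v Cech-complete spaces, so $\chi(G)\le w(L)+\omega$. Proposition \ref{p:dug} gives the cube. Since $t(\{0,1\}^\kappa)=\kappa$, we get $t(G)=\chi(G)$. For the $\pi$-character we argue as in \cite[Theorem 1]{R2}. If $A$ runs over a $\pi$-base at $e$, then the sets $A^{-1}A$ are neighborhoods of $e$ with intersection $\{e\}$. So $\chi(G)\le\pi\chi(G)$.

(3) If $G$ is not a topological group, then $\chi(G)\ge\chi(\beta\omega)=\cc$ by Theorem \ref{t:quasi}(1). Apply (2).
\end{proof}

\begin{cor}\label{c:small}
A \v Cech-complete admissible group, and in particular a CHART group, is a topological group if its weight, $\pi$-character or tightness is less than $\cc$, or if its cardinality is less than $2^{\cc}$.
\end{cor}

\begin{theorem}\label{t:haar}
Every locally compact Hausdorff admissible group $G$ has a nonzero right-invariant Radon measure, unique up to a constant factor.
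\end{theorem}
\begin{proof}
We lift the Haar integral of $G/N$ along the series $(N_\alpha)$, by the method of \cite{MP,L}. By Theorem \ref{t:str}, each point of $G$ has a compact neighborhood $C=CN$. The spaces $G/N_\alpha$ are locally compact and Hausdorff, and the maps $G\to G/N_\alpha$ are proper because $q$ is. So $\cC_\alpha=C_c(G/N_\alpha)$ is a subalgebra of $C_c(G)$, invariant under right shifts. By Lemma \ref{l:act}, $\Gamma_\alpha$ acts continuously on $G/N_{\alpha+1}$. Hence
\[
(M_\alpha f)(x)=\int_{\Gamma_\alpha}f(x\gamma)\,d\gamma
\]
defines a positive projection of $\cC_{\alpha+1}$ onto $\cC_\alpha$. It commutes with right shifts, since conjugations preserve the normalized Haar measure of $\Gamma_\alpha$.

We define positive right-invariant functionals $I_\alpha$ on $\cC_\alpha$, each extending the earlier ones. Let $I_0$ be a right Haar integral of $G/N$, and put $I_{\alpha+1}=I_\alpha M_\alpha$.

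Let $\beta$ be a limit and $f\in\cC_\beta$. Choose a nonnegative $u\in\cC_0$ equal to $1$ on the support of $f$. For $\varepsilon>0$, the Stone--Weierstrass theorem gives $g\in\bigcup_{\alpha<\beta}\cC_\alpha$ with $|f-g|\le\varepsilon$. Then $ug-\varepsilon u\le f\le ug+\varepsilon u$. So the functional already defined on $\bigcup_{\alpha<\beta}\cC_\alpha$ has exactly one positive extension $I_\beta$ to $\cC_\beta$. By uniqueness, $I_\beta$ is invariant. At the end we obtain the required functional $I_\delta$ on $C_c(G)$.

Let $J$ be any positive right-invariant functional on $C_c(G)$. Then $J=cI_0$ on $\cC_0$ for some $c\ge0$. For $f\in\cC_{\alpha+1}$, Fubini's theorem gives $J(M_\alpha f)=J(f)$. By induction, $J=cI_\delta$.
\end{proof}

\section{Examples and questions}\label{s:ex}

\begin{example}
The following is a variant of Namioka's example \cite{N}. Let $X$ be an uncountable subgroup of the circle $\mathbb T$, with the induced topology. Let $X^\#\subset\mathbb T^X$ be the compact group of all its characters, continuous or not. Give $G_X=X^\#\times X\times\mathbb T$ the product topology and the multiplication
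\[
(\varphi,x,u)(\psi,y,v)=(\varphi\psi,\,xy,\,uv\varphi(y)).
\]
Right shifts are continuous. The left shift by $(\varphi,x,u)$ is continuous exactly when $\varphi$ is. The continuous characters form a countable dense proper subgroup of $X^\#$. So $G_X$ is an admissible group of weight $|X|$ that is not a topological group.

The CHART group $G_{\mathbb T}$ has weight $\cc$ and cardinality $2^{\cc}$. Hence the cardinals in Theorem \ref{t:cube}(3) and Corollary \ref{c:small} are optimal.

If $X$ is nonmeager, then $G_X$ is the product of a compact space and a Baire metrizable space, so it is a Baire $p$-space. In the Cohen model one can take $|X|=\omega_1<\cc$. Thus Corollary \ref{c:small} cannot be proved in ZFC for Baire $p$-spaces.
\end{example}

\begin{example}
Korovin's pseudocompact groups have continuous shifts and are not topological groups, and their countable subsets are closed and discrete \cite{RT}. They are $g\Delta$-Baire \cite[Theorem 13]{R} and have no infinite compact subsets. So Theorems \ref{t:quasi}(1) and \ref{t:cube}(3) fail for $g\Delta$-Baire groups.
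\end{example}

\begin{example}
The isometry group of the circle acts simply transitively on the circle with every point split in two. As is well known, this makes the split circle a compact, first countable, nonmetrizable right topological group. So Theorem \ref{t:cube} needs an assumption on left shifts.
\end{example}

Our proofs do not settle the following question.

\begin{problem}
Does Theorem \ref{t:str} remain true if admissibility is replaced by the density of $\{g:\lambda_g\text{ is continuous}\}$, or by the density of $\Lambda_q^*$?
\end{problem}

\end{document}
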